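\documentclass[aps,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{Point-source expansion of stochastic Riesz gases in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ Brownian particles in $d$ dimensions that repel each other through the $r^{-s}$ potential and are released from a point. The hydrodynamic equation for this problem generally has several self-similar solutions, so it does not determine the outcome. Working with the particle system itself, we prove that for every $d\ge1$ and every $s\in(-2,d)$ the rescaled cloud converges to one explicit profile as $N\to\infty$. The profile fills a ball if $s>d-4$ and is a hollow sphere if $s\le d-4$. The result holds at every fixed time and, up to a logarithmic factor when $s>d-2$, throughout the regime where repulsion dominates diffusion. For $s<0$ all particles start exactly at the origin. For $s\ge0$ they start from a vanishingly small cloud of generic shape.
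\end{abstract}

\maketitle

\section{Introduction}

Clouds of mutually repelling particles tend to spread self-similarly. For long-range forces, the possible shapes are solutions of a non-local equation. Which shape a large noisy system takes after release from a point is a separate question. We answer it for the Riesz potential
\begin{equation}
V(z)=\frac{1}{s|z|^{s}},\qquad -2<s<d,
\end{equation}
with $V=-\ln|z|$ when $s=0$. The positions $x_i\in\mathbb R^d$ obey
\begin{equation}
\label{micro}
dx_i=g\sum_{j\ne i}K(x_i-x_j)\,dt+\sqrt{2D}\,dB_i,\qquad K(z)=\frac{z}{|z|^{s+2}},
\end{equation}
where $g,D>0$ and the $B_i$ are independent Brownian motions.

Krapivsky and Mallick \cite{KM} studied this expansion through the noiseless continuum equation. They derived self-similar solutions in one dimension and for Coulomb gases ($s=d-2$), and proposed a profile for the general case. For $s>d-2$ that profile is known from the non-local porous medium equation \cite{CV,BIK}. It also minimizes the Riesz energy in a harmonic trap, a problem now solved for all $s$ \cite{CV,CS,FM}. For $s<0$ the minimizer is produced from a point mass by a variational time-stepping scheme \cite{HGBS,AHS}. Simulations of the spreading are reported in \cite{Fanto}.

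Known convergence results for the continuum equation cover $s\ge d-2$ \cite{CV,BLL,CHSV} and small radial perturbations of a sphere \cite{BCLR}. Derivations of that equation from the particles in general dimension \cite{Serfaty,NRS,HRS} assume a regular limiting solution, which excludes a point source.

The obstacle is real, because the continuum equation has many point-source solutions. If $s<d'<d$, the $d'$-dimensional solution placed in a subspace is also a weak solution in $\mathbb R^d$. An expanding uniform sphere is a weak solution whenever $s<d-1$. At finite $N$, every metastable state of the trapped gas gives a self-similar solution of the noiseless equations.

We now state which solution is selected. Put $\gamma=s+2$ and $k=s+2-d$, and define a length and a dimensionless temperature by
\begin{equation}
\label{LT}
L(t)=(\gamma Ngt)^{1/\gamma},\qquad T(t)=\frac{D\,L(t)^s}{Ng}.
\end{equation}
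For $s>d-4$, let $\mu_*$ be the probability measure with density
\begin{equation}
\label{ball}
\frac{\Gamma(2+\frac s2)}{\pi^{d/2}\,\Gamma(1+\frac k2)\,R^{\gamma}}\,(R^2-|y|^2)^{k/2}\quad(|y|<R),
\qquad R^\gamma=\frac{\Gamma(2+\frac s2)\,\Gamma(\frac{d-s}2)}{\Gamma(1+\frac d2)}.
\end{equation}
For $s\le d-4$, let $\mu_*$ be uniform on the sphere $|y|=R$, where
\begin{equation}
\label{sphere}
R^\gamma=\frac{\Gamma(\frac d2)\,\Gamma(d-1-s)}{2\,\Gamma(\frac{d-s}2)\,\Gamma(d-1-\frac s2)}.
\end{equation}

For $s<0$ the initial condition is $x_i(0)=0$. For $s\ge0$ this state has infinite energy, so we take $x_i(0)=\ell a_i$ and let $\ell\to0$ at a fixed shape $a=(a_1,\dots,a_N)$. We write $W_2$ for the quadratic Wasserstein distance.

\medskip\noindent
\textbf{Theorem.} \emph{Let $d\ge1$ and $-2<s<d$. For each $N$ there is a set $\mathcal Z_N\subset\mathbb R^{Nd}$ of Lebesgue measure zero with the following property. Choose any shapes $a\notin\mathcal Z_N$ and any times $t_N>0$ with $T(t_N)\to0$. If $d\ge2$ and $s>d-2$, assume that $T(t_N)\ln N\to0$. Then for every $\epsilon>0$,}
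\begin{equation}
\label{main}
\lim_{N\to\infty}\ \limsup_{\ell\to0}\ \mathbb P\Big[W_2\Big(\frac1N\sum_i\delta_{x_i(t_N)/L(t_N)},\ \mu_*\Big)>\epsilon\Big]=0 .
\end{equation}
\emph{For $s<0$ the shape and the inner limit are absent.}
\medskip

At fixed $t$ we have $T\propto N^{-2/\gamma}$, so every fixed time is covered. For $s\ne0$ we can also write $T=(\gamma t/t_*)^{s/\gamma}$, where $t_*=D^{-1}(Ng/D)^{2/s}$ is the crossover scale estimated in \cite{KM}. Thus $T\to0$ means $t\ll t_*$ when $s>0$, and $t\gg t_*$ when $s<0$.

The one-dimensional profiles of \cite{KM} and their uniform Coulomb profile are special cases of \eqref{main}, now established for the stochastic particle system. Their general proposal is confirmed for $s>d-4$. For $s\le d-4$ it is not normalizable, and the gas forms the sphere \eqref{sphere}. The measures \eqref{ball}--\eqref{sphere} are not new. Our contribution is the proof that the dynamics \eqref{micro} selects them.

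Section~\ref{sec:scaling} introduces scaling variables and two criteria used throughout. Section~\ref{sec:1d} treats the cases accessible to classical methods. Negative and positive exponents require different arguments, given in Secs.~\ref{sec:neg} and \ref{sec:pos}. Open questions are collected in Sec.~\ref{sec:remarks}.

\section{Scaling variables}
\label{sec:scaling}

We replace $L^\gamma$ in \eqref{LT} by $\ell^\gamma+\gamma Ngt$, with $\ell=0$ when $s<0$. This does not affect \eqref{main}. Put $y_i=x_i/L$, $Y=(y_1,\dots,y_N)$ and $\tau=\ln L+\text{const}$. Equation \eqref{micro} becomes
\begin{equation}
\label{scaled}
dY=-\nabla U\,d\tau+\sqrt{2T}\,dB,\qquad
U=\frac1N\sum_{i<j}V(y_i-y_j)+\frac{|Y|^2}2,\qquad \frac{dT}{d\tau}=sT .
\end{equation}
This describes a trapped gas that is cooled when $s<0$ and heated when $s>0$. The continuum version of $U/N$ is
\begin{equation}
\cE(\mu)=\frac12\iint V(z)\,d\mu\,d\mu+\frac12\int|y|^2d\mu .
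\end{equation}
In double integrals we write $z=y-y'$ and $\delta w=w(y)-w(y')$. The letters $c,C$ denote positive constants.

We use the known facts that $\cE$ is convex on probability measures and that $\mu_*$ is its unique minimizer \cite{CV,CS,FM}. See Theorems 1 and 2 of \cite{FM}, whose quadratic pair attraction equals our trap for centered measures. Let $\cE_*=\cE(\mu_*)$.

\medskip\noindent
\textbf{Lemma 1.} \emph{Any sequence of configurations with $N\to\infty$ has $\liminf U/N\ge\cE_*$. If $U/N\to\cE_*$, the empirical measures converge to $\mu_*$ in $W_2$.}
\medskip

Indeed, $U\ge|Y|^2/4-CN$, so a bound on $U/N$ bounds the second moments. Along a weakly convergent subsequence both parts of $U/N$ are lower semicontinuous, as one sees by truncating $V$ from above. This proves the first claim. If $U/N\to\cE_*$, the limit must be $\mu_*$ and each part must converge separately. Hence the second moments converge, which gives convergence in $W_2$.

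It therefore suffices to prove that $U/N\to\cE_*$ in probability. By Markov's inequality, this follows from $\limsup\E U/N\le\cE_*$.

For a probability measure $\mu$ with finite energy and second moment, define the potential $\phi=V*\mu+|y|^2/2$ and the local expansion rate $\theta=-\Delta\phi$. When $k<0$,
\begin{equation}
\label{theta}
\theta=|k|\,u-d,\qquad u(y)=\int|y-y'|^{-\gamma}d\mu(y').
\end{equation}
We call $\mu$ \emph{steady} if
\begin{equation}
\label{steady}
\int w\cdot y\,d\mu=\frac12\iint K(z)\cdot\delta w\,d\mu\,d\mu
\end{equation}
for all smooth compactly supported fields $w$. A cutoff extends \eqref{steady} to linear fields.

We shall meet two situations. In the first, $k<0$ and $\mu$ is isotropic. Then $\phi'(r)$ is continuous for $r=|y|>0$, because $s+1<d-1$. In the second, $k\ge0$, $s>0$, and $\mu$ has a density in the Sobolev space $H^{k/2}$. Then $\nabla\phi\in H^{1-k/2}_{\rm loc}$, because $\hat V(p)=c|p|^{k-2}$. In both situations \eqref{steady} implies that $\nabla\phi=0$ at $\mu$-almost every $y\ne0$.

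\medskip\noindent
\textbf{Lemma 2.} \emph{In either situation, let $\mu$ be steady and isotropic, with no atom at the origin. Then $\mu=\mu_*$ if \textup{(a)} $s\le d-4$, or if \textup{(b)} $s>d-4$ and $\theta\le0$ as a distribution. For $d-4<s<d-2$ it is enough that $\theta\le0$ on the support of $\mu$.}
\medskip

By Gauss's theorem, $-d\,\phi'(r)/r$ is the mean of $\theta$ over the ball of radius $r$. In case (a), $u$ is superharmonic, so $\phi'/r$ is nondecreasing. In case (b), $r^{d-1}\phi'$ is nonnegative and nondecreasing. In both cases the zeros of $\phi'$ are global minima of $\phi$, so $\phi$ takes its minimal value $\mu$-almost everywhere. Convexity gives
\[
\cE_*-\cE(\mu)\ge\int\phi\,d(\mu_*-\mu)\ge0,
\]
and hence $\mu=\mu_*$. The last sentence of the lemma is the maximum principle for Riesz potentials: if $\max(0,d-2)<\gamma<d$, an upper bound for $u$ on the support holds everywhere \cite[Theorem 1.10]{Landkof}.

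\section{One dimension and logarithmic gases}
\label{sec:1d}

The arguments in this section are standard, cf.\ \cite{CL,BO,BCF,CGZ}.

Let $d=1$ and $s\ge-1$. Label the particles in increasing order, with reflection if they meet \cite{CL}. On ordered configurations $U-|Y|^2/2$ is convex. If $Y^*$ minimizes $U$, It\^o's formula gives
\[
\frac{d}{d\tau}\E|Y-Y^*|^2\le-2\,\E|Y-Y^*|^2+2NT .
\]
In the point-source limit this yields $\E|Y-Y^*|^2/N\le2T/\gamma$. Averaging $U$ over independent samples from $\mu_*$ shows that $U(Y^*)/N\le\cE_*+O(1/N)$. Lemma 1 applied to $Y^*$ now gives \eqref{main}. The range $s<-1$ is included in Sec.~\ref{sec:neg}.

Next let $s=0$ and $d\ge2$, so that $T=D/(Ng)$ is constant. Since $\Delta U\le Nd$, the process never leaves the connected set of collision-free configurations. It is elliptic and has the invariant probability density $P\propto e^{-U/T}$. The limit $\ell\to0$ is a long-time limit in $\tau$, so the law of $Y$ converges to $P$.

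The density $P$ minimizes $\E U+TS$, where $S=\int P\ln P$. Comparison with a Gaussian shows that any density satisfies
\begin{equation}
\label{Slow}
S\ge-CN-\tfrac12\E|Y|^2 .
\end{equation}
Take as a competitor $N$ independent samples from a slightly smoothed $\mu_*$. Since $T\to0$, we obtain $\limsup\E U/N\le\cE_*$.

\section{Negative exponents}
\label{sec:neg}

In this section $s<0$, and $s<-1$ if $d=1$. Thus $k<0$.

\subsection{Reduction to the mean-field equation}

Measure lengths in units of $L_*=(Ng/D)^{1/s}$ and times in units of $t_*$. The drift in \eqref{micro} becomes $N^{-1}\sum_jK(x_i-x_j)$, and the diffusion coefficient becomes 1. With $\tau=\ln(L/L_*)$ we have $T=e^{s\tau}$ for all $N$.

On bounded time intervals, the empirical measure of such a system started at the origin converges to the unique solution of the McKean--Vlasov equation. This is proved in \cite[Theorem 1.1]{HHMT} for $K\in L^p+L^\infty$ with $p>d$ and $p\ge2$, which covers $-1\le s<0$. It is proved in \cite{Lacker} for kernels with $|K(z)-K(z')|\le C(1+|z-z'|)$, which covers $s<-1$. (The factor $1/(N-1)$ used there changes our units by factors tending to 1.)

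In scaling variables the limit is the law $\rho_\tau$ of the process
\begin{equation}
\label{MV}
dy=-\nabla\phi_\tau(y)\,d\tau+\sqrt{2T}\,dB,\qquad \phi_\tau=V*\rho_\tau+|y|^2/2 .
\end{equation}
It is isotropic by uniqueness, and smooth and rapidly decaying by parabolic regularity.

Before rescaling, $\frac{d}{dt}\E|x_1|^2=2d+\frac{N-1}N\E|x_1-x_2|^{|s|}$, and the limit obeys the corresponding identity. Since $|s|<2$, the second moments converge as well. Thus $\E U(\tau_0)/N\to\cE(\rho_{\tau_0})$ for each fixed $\tau_0$.

Moreover $\Delta U\le Nd$. It\^o's formula, applied first to a mollification of $U$, gives
\begin{equation}
\label{late}
\E U(\tau)\le\E U(\tau_0)+Nd\int_{\tau_0}^\tau T\,d\tau' .
\end{equation}
The integral is at most $T(\tau_0)/|s|$, and the hypothesis $T(t_N)\to0$ means that $\tau\to\infty$. The theorem will therefore follow once we show that
\begin{equation}
\label{goal}
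\cE(\rho_\tau)\to\cE_*\qquad(\tau\to\infty).
\end{equation}

\subsection{Limit points}

Let $I=\int|\nabla\phi_\tau|^2\rho_\tau$. Then
\[
\frac{d\cE}{d\tau}=-I-T\int\theta\rho_\tau\le-I+Td .
\]
Hence $\cE(\rho_\tau)$ converges, the second moments are bounded, and $\int^\infty I\,d\tau<\infty$. In particular, the displacement of the process \eqref{MV} during $[\tau,\tau+A]$ tends to zero in probability for each fixed $A$.

Every weak limit point $\mu$ of $\rho_\tau$ can thus be reached along times at which $I\to0$. Both sides of \eqref{steady} pass to the limit because $-2<s<0$, so $\mu$ is steady. Along these times
\[
\int|y|^2\rho_\tau-\frac12\iint|z|^{|s|}\rho_\tau\rho_\tau=\int y\cdot\nabla\phi_\tau\,\rho_\tau\to0 .
\]
Comparing with \eqref{steady} for $w=y$, we see that the second moments converge, so $\cE(\rho_\tau)\to\cE(\mu)$. To prove \eqref{goal} it is enough to show that $\mu_*$ is one of the limit points.

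The entropy $\int\rho_\tau\ln\rho_\tau$ is bounded below. Its derivative is at most
\[
-\int\theta\rho_\tau=d-|k|\iint|z|^{-\gamma}\rho_\tau\rho_\tau .
\]
Some limit point $\mu$ therefore has $\iint|z|^{-\gamma}d\mu\,d\mu<\infty$, and in particular no atoms. If $s\le d-4$, Lemma 2(a) finishes the proof.

Let $\mathcal R$ consist of $0$ and the radii of the points in the support of $\mu$. Steadiness and Gauss's theorem give
\begin{equation}
\label{zero}
\int_r^{r'}\theta(x)\,x^{d-1}dx=0\qquad(r,r'\in\mathcal R).
\end{equation}
If $s\ge d-3$, then $\gamma\ge d-1$, and finiteness of the $\gamma$-energy implies that no sphere carries mass. Every radius in the support is then a limit of other such radii. Equation \eqref{zero} and the lower semicontinuity of $\theta$ give $\theta\le0$ on the support, so Lemma 2(b) applies.

\subsection{The range $d-4<s<d-3$}

This range occurs for $d=2$ and $d=3$. Steady states made of concentric spheres now have finite $\gamma$-energy. A sphere with $\theta>0$ is unstable against thickening \cite{BCLR}, but it can survive for a long time if it was compressed earlier. The cloud could conceivably wander forever among such states, with each sphere alternately compressed and stretched. We exclude this in three steps.

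\emph{Step 1: bounds near the origin.} The radial velocity is $v=-\phi_\tau'=r(|k|\bar u/d-1)$. Here $\bar u(r)$ is the mean of $u$ over the ball of radius $r$, and it satisfies $\bar u(r)\ge\int(r+|y'|)^{-\gamma}\rho_\tau(y')\,dy'$.

Put $f=(r^2+b)^{-\gamma/2}$ with $b=T/12$. Then
\[
\partial_\tau f\le\gamma f,\qquad
v\,\partial_rf=\frac{\gamma fr^2}{r^2+b}\Big(1-\frac{|k|\bar u}{d}\Big),\qquad
\Delta f=\gamma f\,\frac{(k+2)r^2-bd}{(r^2+b)^2}.
\]
Since $0<k+2<1$, the quantity $(\partial_\tau+v\partial_r+T\Delta)f$ is at most $-\gamma f$ for $r^2\le b$. For $r^2>b$ it is at most $\gamma f\,[5-|k|\bar u/(2d)]$.

Let $F=\int f\rho_\tau$, and let $F_+$ be the contribution from $r^2>b$. Keeping only $|y'|\ge r$ in the bound on $\bar u$ gives $\int_{r^2>b}f\bar u\rho_\tau\ge2^{-\gamma-1}F_+^2$. Therefore $dF/d\tau\le-\gamma F+6\gamma F_+-cF_+^2$, and $F$ stays bounded.

Because $v\ge-r$, the radial process dominates that of an Ornstein--Uhlenbeck process. Thus $|y(\tau+1)|$ is stochastically larger than $|e^{-1}y(\tau)+c\sqrt T\xi|$, where $\xi$ is an independent standard Gaussian vector. Averaging over $\xi$ gives, for $\tau\ge1$,
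\begin{equation}
\label{origin}
\E|y|^{-\gamma}\le C,\qquad \E|y|^{-1}\le CT^{-1/2}.
\end{equation}

Let $\kappa(r,r')$ be the mean of $|y-y'|^{-\gamma}$ over $|y'|=r'$ at $|y|=r$. Since $\gamma<d-1$, it is continuous away from $(0,0)$ and at most $C\max(r,r')^{-\gamma}$. By \eqref{origin}, $\theta$ and $v'=\theta-(d-1)v/r$ are uniformly bounded. If $\rho_\tau\to\mu$ along a sequence, they converge to their counterparts for $\mu$, locally uniformly in $r>0$.

\emph{Step 2: stretching outweighs compression.} Let $\mu$ be any limit point. Denote by $R_j$ and $m_j$ the radii and masses of the spheres that carry mass, and put $\theta_j=\theta(R_j)$. We claim that
\begin{equation}
\label{sum}
\sum_j|\theta_j|\le C,\qquad\text{and}\qquad \sum_j\theta_j>0\ \text{ unless }\ \mu=\mu_* .
\end{equation}
Note that the masses do not appear as weights.

The function $\theta$ is continuous for $r>0$. It is strictly subharmonic off the support, since $\gamma>d-2$. By \eqref{zero}, a positive radius in $\mathcal R$ at which $\theta\ne0$ is isolated, and hence is one of the $R_j$. Write $R_j^-$ and $R_j^+$ for its neighbors in $\mathcal R$, with $R_j^+=\infty$ if there is no outer neighbor.

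Suppose that $\theta_j>0$. The function $\theta-|k|m_j\kappa(\cdot,R_j)$ is subharmonic for $R_j^-<r<R_j^+$. It is nonpositive at some radius on each side of $R_j$, by \eqref{zero} or because $\theta\to-d$ at infinity. The maximum principle gives $\theta_j\le Cm_jR_j^{-\gamma}$. By \eqref{origin}, the positive $\theta_j$ have a bounded sum.

Suppose that $\theta_j<0$. Then $R_j^->0$, since otherwise the maximum principle would make $\theta$ negative in the whole ball, contrary to \eqref{zero}. In the annulus $R_j^-<r<R_j$, let $h$ be the harmonic function with the same boundary values as $\theta$. Since $h>\theta$ inside, the mean of $h$ is positive. Hence $h$ is decreasing in $r$, and a decreasing radial harmonic function is convex. The weight $r^{d-1}$ is increasing, so the mean of $h$ is at most the average of its two end values. Consequently
\[
\theta(R_j^-)>|\theta_j| .
\]

Each compressed sphere is thus outweighed by its inner neighbor, and different spheres have different inner neighbors. So $\sum_j\theta_j$ converges absolutely, and it is positive unless all $\theta_j$ vanish. In that case $\theta\le0$ on the support, and Lemma 2(b) gives $\mu=\mu_*$. This proves \eqref{sum}.

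\emph{Step 3: stored compression.} Take $n$ independent copies of \eqref{MV}. Their radii obey
\[
dr_i=v(r_i)\,d\tau+dZ_i,\qquad dZ_i=\sqrt{2T}\,d\beta_i+(d-1)T\,r_i^{-1}d\tau ,
\]
with independent scalar Brownian motions $\beta_i$. Put $\lambda_{il}=-\ln(|r_i-r_l|+\sqrt T)$. Join $i$ and $l$ by an edge if $\lambda_{il}>h$, and let $\mathcal N(h)$ count the connected components with at least two vertices. Define
\begin{equation}
\Phi=\int_0^\infty\mathcal N(h)\,dh\ \ge0 .
\end{equation}
One edge changes $\mathcal N$ by at most 1, so $\Phi$ is 1-Lipschitz in each $\lambda_{il}$.

Fix $A\ge1$ and suppose that $\rho_\tau\to\mu$ along a sequence $\tau\to\infty$. We show that along this sequence
\begin{equation}
\label{drift}
\limsup\,\E\big[\Phi(\tau+A)-\Phi(\tau)\big]\le C_n-A\sum_jp_n(m_j)\,\theta_j .
\end{equation}
Here $p_n(m)$ is the probability of at least two successes in $n$ trials with success probability $m$. The constant $C_n$ depends on neither $A$ nor $\mu$.

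The difference $\delta=r_i-r_l$ satisfies $d\delta=\omega\,\delta\,d\tau+d\zeta$. The coefficient $\omega$ is a divided difference of $v$, and is therefore bounded. The term $\zeta$ is the increment of $Z_i-Z_l$ after time $\tau$. From here on $T=T(\tau)$. Gr\"onwall's inequality, used forward and backward in time, gives
\[
|\lambda_{il}(\tau+A)-\lambda_{il}(\tau)|\le C_A+\ln\big(1+\sup|\zeta|/\sqrt T\big).
\]
By \eqref{origin}, $\E\sup|\zeta|\le C_A\sqrt T$. The increments of $\Phi$ are therefore uniformly integrable, and we may discard terms that vanish in probability.

Couple the initial radii so that $r_i(\tau)\to\bar r_i$, where the $\bar r_i>0$ are independent radii sampled from $\mu$. During the interval each $r_i$ stays within $o(1)$ of $\bar r_i$. If $\bar r_i\ne\bar r_l$, then $\lambda_{il}$ remains bounded and changes by $o(1)$. Almost surely, equal values occur only at the radii $R_j$. Call the samples at one such radius a group if there are at least two of them.

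Within the group at $R_j$ we have $\omega\to\theta_j$ uniformly, and the drift of $Z_i$ is $O(T)$. Variation of constants gives
\[
\delta(\tau+A)=(1+o(1))\,e^{\theta_jA}\delta(\tau)+\sqrt T\,[\sigma_j(\xi_i-\xi_l)+o(1)],\qquad
\sigma_j^2=2\int_0^Ae^{2\theta_j(A-t)+st}dt .
\]
Conditionally on the initial data, the $\xi_i$ are independent standard normal variables. Integrating over the first and the last unit of time shows that $\sigma_j\ge c\max(e^{\theta_jA},e^{sA/2})$, with $c$ independent of $A$ and $\mu$.

The expectation of
\[
\Big|\ln\frac{|x+\xi_i-\xi_l|+\varepsilon}{|x|+1}\Big|
\]
is bounded uniformly in $x\in\mathbb R$ and $0\le\varepsilon\le1/c$. It follows that
\begin{equation}
\label{shift}
\lambda_{il}(\tau+A)=\min\big\{\lambda_{il}(\tau)-\theta_jA,\ -\ln(\sigma_j\sqrt T)\big\}+e_{il}+o(1),\qquad \E|e_{il}|\le C .
\end{equation}
The errors $e_{il}$ contribute the constant $C_n$ in \eqref{drift}.

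Now omit these errors. The entries within groups tend to infinity, while all other entries stay bounded, so we can choose a level $h_0$ between the two kinds. Below $h_0$ the graph does not change. Above $h_0$ the groups contribute separately to $\mathcal N$. The common shift in \eqref{shift} changes a group's contribution to $\Phi$ by exactly $-\theta_jA$, whatever the size of the group. The common cap can only lower the contribution. A group is present at $R_j$ with probability $p_n(m_j)$, which proves \eqref{drift}.

To conclude, choose $\tau$ uniformly in $[1,M]$. Along a subsequence $M\to\infty$, the measure $\rho_\tau$ converges in law to a random limit point $\mu$. Since $\Phi\ge0$, the time average of $\E[\Phi(\tau+A)-\Phi(\tau)]$ has a nonnegative lower limit. Skorokhod's representation, Fatou's lemma and \eqref{drift} give
\[
\E\sum_jp_n(m_j)\,\theta_j\le C_n/A .
\]
Let $A\to\infty$ and then $n\to\infty$. Since $p_n(m_j)\to1$, dominated convergence gives $\E\sum_j\theta_j\le0$. By \eqref{sum}, $\mu=\mu_*$ almost surely. This proves \eqref{goal}, and with it the theorem for $s<0$.

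\section{Positive exponents}
\label{sec:pos}

In this section $d\ge2$ and $0<s<d$.

\subsection{The early stage}

The process \eqref{scaled} starts from $Y=a$ at the temperature $D\ell^s/(Ng)$. As $\ell\to0$, it converges on bounded intervals of elapsed $\tau$ to the gradient flow $dY/d\tau=-\nabla U$. The sublevel sets of $U$ are compact and free of collisions, and $U$ is analytic near them. By the theorem of \L ojasiewicz \cite{Loj}, each trajectory converges to a critical point $Y^\infty$.

For almost every $a$ this point is \emph{stable}, meaning that $\nabla^2U(Y^\infty)\ge0$. The argument is standard \cite{LSJR,PP}. A critical point with a negative eigenvalue has a neighborhood in which all trapped trajectories lie on a center-stable manifold of positive codimension. Countably many such neighborhoods cover the unstable critical points, and preimages of null sets under the flow are null. The exceptional shapes, together with those containing a collision, form $\mathcal Z_N$.

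The point $Y^\infty$ need not be a global minimum. We show, however, that metastability is invisible on the macroscopic scale.

\medskip\noindent
\textbf{Lemma 3.} \emph{Every sequence of stable critical points with $N\to\infty$ satisfies $U/N\to\cE_*$.}
\medskip

Assume the lemma for the moment. For each $N$, choose an elapsed scaled time after which the gradient flow has $U<U(Y^\infty)+1$. With probability tending to 1 as $\ell\to0$, the noisy process obeys the same bound at the corresponding time $\tau_0$. For small $\ell$ this time precedes the observation time.

If $s\le d-2$, then $\Delta U\le Nd$, and \eqref{late} holds conditionally on $Y(\tau_0)$. The mean energy per particle subsequently grows by at most $T(t_N)\,d/s$. If $s>d-2$, the Appendix gives the bound $CT\ln(N/T)$ instead, outside an event of probability $O(1/N)$. In both cases Lemmas 1 and 3 yield \eqref{main}.

\subsection{Stable equilibria}

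We now prove Lemma 3. Let $\langle\cdot\rangle$ be the average over pairs of distinct particles, with $z=y_i-y_j$. At a critical point $\sum_iy_i=0$, and $Y\cdot\nabla U=0$ is the virial identity $\langle|z|^2\rangle=\langle|z|^{-s}\rangle$.

\emph{Step 1: shear waves.} Apply the Hessian to displacements $w_i$ from which their mean has been subtracted. Stability gives
\[
\big\langle\overline{(w_i-w_j)}\cdot(\nabla^2V+1)(w_i-w_j)\big\rangle\ge0,\qquad
\nabla^2V=|z|^{-\gamma}(\gamma\,\hat z\otimes\hat z-1),
\]
where $\hat z=z/|z|$. For a shear wave $w_i=e\exp(\mathrm iq\cdot y_i)$, with a unit vector $e\perp q$, this reads
\[
\big\langle(1-\cos q\cdot z)\big[|z|^{-\gamma}\big(\gamma(e\cdot\hat z)^2-1\big)+1\big]\big\rangle\ge0 .
\]
Fix $\alpha$ with $\max(k,0)<\alpha<2$. Average over $e$ and integrate against $|q|^{-d-\alpha}dq$. The radial integral produces the weight $|z|^\alpha|\hat q\cdot\hat z|^\alpha$. Under this weight $(\hat q\cdot\hat z)^2$ has mean $(1+\alpha)/(d+\alpha)$, so $(e\cdot\hat z)^2$ has mean $1/(d+\alpha)$. We obtain
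\begin{equation}
\label{shear}
(\alpha-k)\,\langle|z|^{\alpha-\gamma}\rangle\le(d+\alpha)\,\langle|z|^\alpha\rangle .
\end{equation}

The left side is more singular than the energy, since $\gamma-\alpha>s$. By H\"older's inequality and the virial identity, $m=\langle|z|^2\rangle$ satisfies $m\le(Cm^{\alpha/2})^{s/(\gamma-\alpha)}$. The power of $m$ on the right is less than 1. Hence $m$ and both sides of \eqref{shear} are bounded uniformly in $N$, and $|z|^{-s}$ is uniformly integrable.

Let $\mu$ be a subsequential weak limit of the empirical measures. The first and second variations have pair integrands of size $O(|z|^{-s})$, so they pass to the limit. Thus $\mu$ is steady, and
\begin{equation}
\label{Q}
Q(w)=\frac12\iint\overline{\delta w}\cdot\nabla^2V(z)\,\delta w\,d\mu\,d\mu+\int|w|^2d\mu\ \ge0
\end{equation}
for all bounded Lipschitz fields $w$. The virial identities for the particles and for $\mu$ also give $U/N\to\cE(\mu)$. It remains to prove that $\mu=\mu_*$.

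We first show that for real, smooth, compactly supported fields $w$,
\begin{equation}
\label{local}
\int w\cdot\nabla^2\phi\,w\,d\mu\ge0 .
\end{equation}
Along the way we obtain the sign of $\theta$ needed in Lemma 2.

\emph{Step 2: the case $k<0$.} Each diagonal block of the Hessian has nonnegative trace, so $|k|N^{-1}\sum_{j\ne i}|y_i-y_j|^{-\gamma}\le d$ for every $i$. Truncating the kernel and passing to the limit gives $\theta\le0$ on the support of $\mu$. In particular $\iint|z|^{-\gamma}d\mu\,d\mu<\infty$.

For a unit vector $e$ and a real test function $\chi$, insert $w=\chi e\exp(\mathrm iq\cdot y)$ into \eqref{Q}:
\[
\int\chi^2\,\partial_e^2\phi\,d\mu\ge\iint\partial_e^2V(z)\,\chi(y)\chi(y')\cos(q\cdot z)\,d\mu\,d\mu .
\]
Average over a Gaussian $q$ and send its variance to infinity. The right side vanishes by dominated convergence. Thus $\nabla^2\phi\ge0$ holds $\mu$-almost everywhere, which gives \eqref{local}.

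\emph{Step 3: the case $k\ge0$.} For a shear wave, \eqref{Q} says that
\[
-\iint\partial_e^2V\,(1-\cos q\cdot z)\,d\mu\,d\mu\le1 .
\]
The kernel on the left, including the sign, has the Fourier transform
\[
c\,(e\cdot p)^2\big[|p|^{s-d}-\tfrac12|p+q|^{s-d}-\tfrac12|p-q|^{s-d}\big].
\]
Averaging over $e\perp q$ replaces $(e\cdot p)^2$ by $|p|^2\sin^2\vartheta/(d-1)$, where $\vartheta$ is the angle between $p$ and $q$. Now average over the direction of $q$. The weight $\sin^2\vartheta$ turns a spherical mean in $\mathbb R^d$ into $(d-1)/d$ times a spherical mean in $\mathbb R^{d+2}$. The averaged transform is therefore
\[
\frac cd\,|p|^2\big[|p|^{s-d}-M_{|q|}(p)\big],
\]
where $M_{|q|}(p)$ is the mean of $|\cdot|^{s-d}$ over the sphere of radius $|q|$ around $p$ in $\mathbb R^{d+2}$.

This expression is nonnegative, because $|p|^{s-d}$ is superharmonic in $\mathbb R^{d+2}$ for $0<s<d$. Apply Plancherel's formula to a Gaussian mollification of the kernel. The mollified kernels are bounded by $C|z|^{-s}$, so the mollifier can be removed. Letting $|q|\to\infty$ and using Fatou's lemma, we find
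\[
\int|p|^k|\hat\mu(p)|^2dp<\infty .
\]
Hence $\mu$ has a density $\rho\in H^{k/2}$. As noted in Sec.~\ref{sec:scaling}, this gives $\nabla\phi\in H^{1-k/2}_{\rm loc}$ and $\rho\nabla\phi=0$.

Let $f\in H^{k/2}$ be compactly supported and vanish wherever $\rho$ does. Let $\psi$ be a component of $\nabla\phi$, cut off outside a neighborhood of the support of $f$. Then $f\psi=0$. If $f(y+h)\psi(y)\ne0$, we must have $f(y)=\psi(y+h)=0$. Therefore
\[
\Big|\int[f(y+h)-f(y)]\,\psi(y)\,dy\Big|\le\|f(\cdot+h)-f\|_2\,\|\psi(\cdot+h)-\psi\|_2=o(|h|^{k/2})\,O(|h|^{1-k/2}).
\]
Dividing by $|h|$ and letting $h\to0$ gives
\begin{equation}
\label{flat}
\int f\,\nabla^2\phi=0,
\end{equation}
where the integral is the pairing of $H^{k/2}$ with $H^{-k/2}_{\rm loc}$. Taking $f=w_aw_b\rho$ proves \eqref{local}, with equality.

To find the sign of $\theta$, write $\int\theta f=\mathcal D(\rho,f)-d\int f$. Here
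\[
\mathcal D(f_1,f_2)=\frac k2\iint\frac{\delta f_1\,\delta f_2}{|z|^{\gamma}}\,dy\,dy'\quad(k>0),\qquad
\mathcal D(f_1,f_2)=|\mathbb S^{d-1}|\int f_1f_2\quad(k=0).
\]
In both cases $\mathcal D(f,f^+)\ge\mathcal D(f^+,f^+)$. For a test function $\chi\ge0$, put $f=\chi-\rho/\varepsilon$. Equation \eqref{flat} applies to $\chi-f^+=\min(\chi,\rho/\varepsilon)$. Hence
\[
\int\theta\chi=\int\theta f^+\le\mathcal D(\rho,f^+)\le\varepsilon\big[\mathcal D(\chi,f^+)-\mathcal D(f^+,f^+)\big]\le\frac\varepsilon4\,\mathcal D(\chi,\chi).
\]
Letting $\varepsilon\to0$ shows that $\theta\le0$ as a distribution.

\emph{Step 4: isotropy.} Rotations and convexity were used in \cite{CS} to prove the symmetry of continuum local minimizers. We use an infinitesimal version of that idea. Expanding $\delta w$ in \eqref{Q} gives the left side of \eqref{local} plus a cross term, which is nonnegative in Fourier space. Therefore
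\begin{equation}
\label{coercive}
Q(w)\ge c\int|p|^{s-d}\,|p\cdot\widehat{w\mu}(p)|^2dp .
\end{equation}
To justify the expansion, perform it for a Gaussian mollification of $V$. The first term converges by Step 2 or Step 3, $Q$ converges by dominated convergence, and Fatou's lemma handles the cross term.

Let $\Omega$ be an antisymmetric matrix. Since $z\cdot\Omega z=0$,
\[
Q(\Omega y)=\int|\Omega y|^2d\mu-\frac12\iint|z|^{-\gamma}|\Omega z|^2d\mu\,d\mu .
\]
This vanishes by \eqref{steady} with $w=\Omega^{\mathsf T}\Omega y$. Apply \eqref{coercive} to $w=\chi(\varepsilon y)\,\Omega y$, where the cutoff $\chi$ equals 1 near the origin. These fields are uniformly Lipschitz, so $Q(w)\to Q(\Omega y)=0$ as $\varepsilon\to0$. Fatou's lemma gives $\nabla\cdot(\Omega y\,\mu)=0$ for every $\Omega$. Thus $\mu$ is isotropic.

The measure $\mu$ has finite energy and hence no atoms. Lemma 2 now gives $\mu=\mu_*$. This proves Lemma 3 and, together with the Appendix, completes the proof of the theorem.

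\section{Concluding remarks}
\label{sec:remarks}

A stochastic Riesz gas released from a point takes the shape of the ground state of the trapped gas, in every dimension and over the whole long-range interval of exponents. The reason depends on the sign of $s$. For $s<0$ the gas starts hot, diffusion makes it isotropic, and the competing isotropic states cannot persist. For $s>0$ it starts cold and may freeze into a metastable state, but all such states have the same macroscopic shape.

Several questions remain open. The proof uses compactness and gives no rate in $N$, nor does it locate the outermost particle. For $s\ge0$ we let $\ell\to0$ before $N\to\infty$, and a cloud of fixed initial size would require an additional argument. For $s>0$ we have not determined whether the noise removes the exceptional shapes, such as flat ones. Finally, the factor $\ln N$ needed for $s>d-2$ comes from a crude entropy bound, and we expect that it can be dropped.

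\appendix
\section{The influence of noise when $s>d-2$}

Let $d\ge2$ and $d-2<s<d$. Start \eqref{scaled} at time $\tau_0$ from a configuration with energy $U_0\le C_0N$. We show that for any later time with $T=T(\tau)\le1/2$, there is an event $G$ such that
\begin{equation}
\label{persist}
\mathbb P(G)\ge1-C/N,\qquad \E[U(\tau)\mathbf 1_G]\le U_0+CNT\ln(N/T).
\end{equation}
The constants depend only on $d$, $s$ and $C_0$.

We first exclude very close encounters. Let $r$ be the distance within the closest pair, and let $e$ be the direction of that pair. Choose $w_i=\pm e$ according to the side of the pair's bisecting hyperplane on which $y_i$ lies. Every pair then has $(w_i-w_j)\cdot(y_i-y_j)\ge0$. Keeping only the closest pair in $-w\cdot\nabla U$ gives
\[
\frac2N\,r^{-s-1}\le\sqrt N\,(|\nabla U|+|Y|),\qquad\text{hence}\qquad r^{-2s-2}\le N^3(|\nabla U|^2+U).
\]
We also have $\Delta U\le Nd+2Nr^{-s-2}$. Since $s+2<2s+2$, Young's inequality yields $\Delta U\le|\nabla U|^2+U+N^\nu$ for some $\nu=\nu(d,s)\ge1$.

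The drift of $U$, which equals $-|\nabla U|^2+T\Delta U$, is therefore at most $T(U+N^\nu)$. Thus $(U+N^\nu)\exp(-\int T\,d\tau)$ is a positive local supermartingale, and $\int T\,d\tau\le1/s$. This rules out collisions. It also shows that the event $G$ on which $U$ stays below $N^{\nu+1}$ has probability at least $1-C/N$.

On $G$ all distances exceed $\eta=(sN^{\nu+2})^{-1/s}$. Multiply $V$ by a smooth cutoff on the scale $\eta$ that vanishes near the origin and equals 1 for $|z|\ge\eta$. The resulting energy $\tilde U$ is smooth and satisfies $|Y|^2/2\le\tilde U\le U$. It also satisfies $\Delta\tilde U\le Nd\Lambda$, where $\Lambda\ge1$ is bounded by a power of $N$. The process driven by $\tilde U$ and the same noise coincides with the original one on $G$.

Let $P$ be the density of the modified process, and put $S=\int P\ln P$ and $J=\int|\nabla P|^2/P$. Then $dS/d\tau=\E\Delta\tilde U-TJ$. Stam's inequality \cite{Stam} states that $J\ge2\pi e\,Nd\,\exp[2S/(Nd)]$. Hence $X=\exp[-2S/(Nd)]$ obeys
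\[
dX/d\tau\ge-2\Lambda X+4\pi e\,T .
\]
After the time $\tau_1=\tau_0+1/\Lambda$ this gives $X\ge cT/\Lambda$, that is,
\[
S\le CN\ln(N/T).
\]

Up to time $\tau_1$, It\^o's formula shows that $\E\tilde U$ grows by at most $NdT$. After that time we use the free-energy balance
\[
\frac{d}{d\tau}\big(\E\tilde U+TS\big)=-\E|\nabla\tilde U+T\nabla\ln P|^2+S\,\frac{dT}{d\tau}\le CN\ln(N/T)\,\frac{dT}{d\tau}.
\]
Integration gives $\E\tilde U+TS\le U_0+CNT\ln(N/T)$. By \eqref{Slow}, $S\ge-CN-\E\tilde U$. Therefore
\[
(1-T)\,\E\tilde U\le U_0+CNT\ln(N/T).
\]
Since $U_0\le C_0N$ and $\E[U\mathbf 1_G]\le\E\tilde U$, this proves \eqref{persist}.

\begin{thebibliography}{99}
\bibitem{KM} P. L. Krapivsky and K. Mallick, Expansion into the vacuum of stochastic gases with long-range interactions, arXiv:2412.14875.
\bibitem{CV} L. Caffarelli and J. L. V\'azquez, Discrete Contin. Dyn. Syst. \textbf{29}, 1393 (2011).
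\bibitem{BIK} P. Biler, C. Imbert, and G. Karch, Arch. Ration. Mech. Anal. \textbf{215}, 497 (2015).
\bibitem{CS} J. A. Carrillo and R. Shu, From radial symmetry to fractal behavior of aggregation equilibria for repulsive-attractive potentials, arXiv:2107.05079.
\bibitem{FM} R. L. Frank and R. W. Matzke, Minimizers for an aggregation model with attractive-repulsive interaction, arXiv:2307.13769.
\bibitem{HGBS} J. Hertrich, M. Gr\"af, R. Beinert, and G. Steidl, Wasserstein steepest descent flows of discrepancies with Riesz kernels, arXiv:2211.01804.
\bibitem{AHS} F. Altekr\"uger, J. Hertrich, and G. Steidl, Neural Wasserstein gradient flows for maximum mean discrepancies with Riesz kernels, arXiv:2301.11624.
\bibitem{Fanto} I. Fanto, Y. Rosenblum, O. Harel, M. Y. Ben Zion, and N. Oppenheimer, Dynamical spreading and memory retention under power law potential, arXiv:2502.06256.
\bibitem{BLL} A. L. Bertozzi, T. Laurent, and F. L\'eger, Math. Models Methods Appl. Sci. \textbf{22}, 1140005 (2012).
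\bibitem{CHSV} J. A. Carrillo, Y. Huang, M. C. Santos, and J. L. V\'azquez, J. Differential Equations \textbf{258}, 736 (2015).
\bibitem{BCLR} D. Balagu\'e, J. A. Carrillo, T. Laurent, and G. Raoul, Physica D \textbf{260}, 5 (2013).
\bibitem{Serfaty} S. Serfaty, Duke Math. J. \textbf{169}, 2887 (2020).
\bibitem{NRS} Q. H. Nguyen, M. Rosenzweig, and S. Serfaty, Mean-field limits of Riesz-type singular flows, arXiv:2107.02592.
\bibitem{HRS} E. Hess-Childs, M. Rosenzweig, and S. Serfaty, A sharp commutator estimate for all Riesz modulated energies, arXiv:2511.13461.
\bibitem{Landkof} N. S. Landkof, \emph{Foundations of Modern Potential Theory} (Springer, Berlin, 1972).
\bibitem{CL} E. C\'epa and D. L\'epingle, Probab. Theory Relat. Fields \textbf{107}, 429 (1997).
\bibitem{BO} R. J. Berman and M. \"Onnheim, SIAM J. Math. Anal. \textbf{51}, 159 (2019).
\bibitem{BCF} F. Bolley, D. Chafa\"i, and J. Fontbona, Ann. Appl. Probab. \textbf{28}, 3152 (2018).
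\bibitem{CGZ} D. Chafa\"i, N. Gozlan, and P.-A. Zitt, Ann. Appl. Probab. \textbf{24}, 2371 (2014).
\bibitem{HHMT} J. Hoeksema, T. Holding, M. Maurelli, and O. Tse, Large deviations for singularly interacting diffusions, arXiv:2002.01295.
\bibitem{Lacker} D. Lacker, Hierarchies, entropy, and quantitative propagation of chaos for mean field diffusions, arXiv:2105.02983.
\bibitem{Loj} S. \L ojasiewicz, Sur les trajectoires du gradient d'une fonction analytique, in \emph{Seminari di Geometria 1982--1983} (Universit\`a di Bologna, 1984), p.~115.
\bibitem{LSJR} J. D. Lee, M. Simchowitz, M. I. Jordan, and B. Recht, Gradient descent only converges to minimizers, in \emph{Proceedings of COLT} (2016).
\bibitem{PP} I. Panageas and G. Piliouras, Gradient descent only converges to minimizers: Non-isolated critical points and invariant regions, in \emph{Proceedings of ITCS} (2017).
\bibitem{Stam} A. J. Stam, Inf. Control \textbf{2}, 101 (1959); A. Dembo, T. M. Cover, and J. A. Thomas, IEEE Trans. Inf. Theory \textbf{37}, 1501 (1991).
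\end{thebibliography}

\end{document}
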